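# A short proof of Avelin's boundary dichotomy for the degenerate p-parabolic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avelin proved that, at a boundary point of an NTA domain with the interior ball condition, a non-negative solution of $u_t=\Delta_pu$, $p>2$, decays at least like the power $p/(p-2)$ before a threshold time and is bounded below by a multiple of the distance to the boundary after it. We prove this using only the comparison principle and interior Hölder continuity. One explicit barrier on a moving ball replaces the Harnack inequalities, the Harnack chains, the Carleson estimate and the iterations of the original proof.

## 1. The theorem

Let $p>2$ and $q=p/(p-2)$. A *solution* is a continuous weak solution of
$$u_t=\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u).$$

Let $\Omega\subset\mathbb R^n$ be a non-tangentially accessible (NTA) domain with constants $M\ge2$ and $r_0$, satisfying the interior ball condition with radius $r_0$. Write $d(x)=\operatorname{dist}(x,\partial\Omega)$. We use the following parts of these hypotheses, valid for $\zeta\in\partial\Omega$ and $0<r<r_0$.

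- **(E)** Some ball $B(z_*,r/M)$ with $|z_*-\zeta|<r$ is disjoint from $\Omega$.
- **(U)** Any $y,z\in\Omega\cap B(\zeta,r)$ are joined by a unit-speed curve $X:[0,\ell]\to\Omega$ with $\ell\le M|y-z|$ and $\min\{s,\ell-s\}\le M\,d(X(s))$.
- **(B)** The point $\zeta$ lies on the boundary of a ball of radius $r_0$ contained in $\Omega$.

Fix $w\in\partial\Omega$. Fix $\alpha\in(0,1)$ such that $\Gamma=\{x\in\Omega:\alpha|x-w|<d(x)\}$ accumulates at $w$; in an NTA domain any $\alpha<1/M$ will do. For a solution $u\ge0$ in $\Omega\times(0,T)$, define three subsets of $(0,T)$:
$$
\mathcal D_{\mathcal N}=\Big\{t:\limsup_{\Gamma\ni x\to w}\frac{u(x,t)}{|x-w|^q}<\infty\Big\},\qquad
\mathcal D_{\mathcal T}=\Big\{t:\limsup_{\Omega\ni x\to w}\frac{u(x,t)}{|x-w|^q}<\infty\Big\},
$$
$$
\mathcal D=\Big\{t:\limsup_{\Omega\ni x\to w}\frac{d(x)}{u(x,t)}<\infty\Big\}.
$$

**Theorem 1** (Avelin [Av, Theorems 4.1, 4.3 and 4.5]).

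(a) *If $t_0\in(0,T)\setminus\mathcal D_{\mathcal N}$, then $(t_0,T)\subset\mathcal D$.*

(b) *The sets $\mathcal D_{\mathcal N}$ and $\mathcal D$ are disjoint, and there is $\hat t\in[0,T]$ with $(0,\hat t)\subset\mathcal D_{\mathcal N}$ and $(\hat t,T)\subset\mathcal D$.*

(c) *If $u$ vanishes continuously on a neighbourhood of $\{w\}\times(0,T)$ in $\partial\Omega\times(0,T)$, then $\mathcal D_{\mathcal T}=(0,\hat t)$.*

In particular $\mathcal D_{\mathcal N}$ and $\mathcal D$ are intervals, and if one is empty the other is $(0,T)$. Parts (a) and (b) assume nothing about boundary values.

In [Av] the NTA hypothesis appears in the announcement of the main result and is used in the proof of Theorem 4.1, but it is missing from the statements of Theorems 4.1 and 4.3. Section 6 shows that they are false without it.

### Previous work

The only earlier proof I know is Avelin's. For (a) it uses the forward Harnack chains of Avelin, Kuusi and Nyström [AKN], which rest on DiBenedetto's intrinsic Harnack inequality [DB] and Kuusi's weak Harnack inequality [Ku]. It then iterates comparisons with Barenblatt solutions and with $p$-harmonic functions in an annulus [Av, Lemma 5.1]. For (c) it also uses the Carleson estimate of [AKN], which refines that of [AGS] and relies on backward Harnack chains.

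### What is new

The contribution here is the proof. It uses none of the results just listed, contains no iteration, and treats tangential and non-tangential approach by the same argument. Its only inputs are two basic facts.

- **(C) Comparison** [BBGP, Theorem 2.4]. Let $G\subset\mathbb R^n\times(-\infty,t_*)$ be bounded and open. Let $v$ be a bounded continuous weak subsolution and $U\ge0$ a solution in $G$. If $\limsup v\le\liminf U$ at every point of $\partial G$ with $t<t_*$, then $v\le U$ in $G$.
- **(H) Interior continuity.** There is $\eta=\eta(n,p)\in(0,1)$ such that every solution with $0\le u\le\Lambda$ in $B(y,\rho)\times(t_1-\Lambda^{2-p}\rho^p,t_1]$ satisfies $|u(x,t_1)-u(y,t_1)|\le\Lambda/4$ for $|x-y|<\eta\rho$.

For $\Lambda=\rho=1$, (H) is immediate from the interior Hölder estimate [DB, Chapter III, Theorem 1.1]. The general case follows because the equation is invariant under translations and under
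$$u\mapsto m^{-1}u(rx,\,m^{2-p}r^pt),\qquad m,r>0.\tag{1}$$

The idea is as follows. Our barrier carries a lower bound from a ball of radius $\rho$ to a unit ball and loses only a factor of order $\rho^\beta$. Maximizing a weighted multiple of $u$ finds a ball of some radius $\rho$ on which $u\gtrsim\rho^{-\beta}$. The two powers cancel.

Several ingredients have classical sources. The profile of the barrier is Hopf's, and barriers in slanted cylinders are standard for linear equations. The weighted maximum is a device of Krylov and Safonov [KS], also used in [DB, Chapter VI]. Playing boundary decay against polynomial growth is the usual mechanism behind Carleson estimates [S]. The logarithmic bound in Lemma 3 is the familiar one for uniform domains [GO]. The final comparison in Section 5 is Avelin's.

## 2. A barrier on a moving ball

On the closed unit ball let $\varphi(\xi)=\varepsilon_0(e^{-n|\xi|^2}-e^{-n})$, where $0<\varepsilon_0\le1$. Then
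$$\Delta_p\varphi=2n\varepsilon_0e^{-n|\xi|^2}|\nabla\varphi|^{p-2}\big(2n(p-1)|\xi|^2-(n+p-2)\big).$$
This is continuous, and it is positive on a neighbourhood of the unit sphere that does not depend on $\varepsilon_0$. Outside that neighbourhood $\varphi$ is at least a constant times $\varepsilon_0$, while $\Delta_p\varphi=O(\varepsilon_0^{p-1})$.

Since $p>2$, we can therefore fix $\varepsilon_0$ so that $\varphi+(p-2)\Delta_p\varphi>0$ on the closed ball. By compactness there is $\gamma=\gamma(n,p)>0$ with
$$2|\nabla\varphi|\le\gamma\big(\varphi+(p-2)\Delta_p\varphi\big).\tag{2}$$
Also $c_0(1-|\xi|)\le\varphi(\xi)\le1$, where $c_0=\varepsilon_0e^{-n}$.

A *moving ball* is a family $B_s=B(X(s),R(s))$, $0\le s\le S$, with $X$ and $R>0$ both 1-Lipschitz. Given $m>0$ and a starting time $\tau(0)$, define its *height* $a$ and its *clock* $\tau$ by
$$a(s)=m\exp\Big(-\gamma\int_0^s\frac{d\sigma}{R(\sigma)}\Big),\qquad \tau'=R^p\,(a^{2-p})'=(p-2)\gamma R^{p-1}a^{2-p}.\tag{3}$$
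The clock is $C^1$ with positive derivative, and
$$\tau(s)-\tau(0)\le(\max R)^p\,a(s)^{2-p}.\tag{4}$$

**Lemma 2.** *Let $U\ge0$ be continuous on the tube $\Theta=\{(x,\tau(s)):0\le s\le S,\ x\in B_s\}$. Suppose that $U$ is a solution in $G=\Theta^\circ\cap\{U<m\}$ and that $U(\cdot,\tau(0))\ge m$ on $B_0$. Then*
$$U(x,\tau(s))\ge a(s)\,\varphi\Big(\frac{x-X(s)}{R(s)}\Big)\quad\text{on }\Theta.$$

*Proof.* Call the right side $v(x,\tau(s))$ and put $\xi=(x-X)/R$. The function $v$ is Lipschitz, and smooth in $x$. By (2) and (3), almost everywhere,
$$\tau'v_t=\frac aR\big(-\gamma\varphi-\nabla\varphi\cdot(X'+R'\xi)\big)\le\frac aR\,(p-2)\gamma\,\Delta_p\varphi=\tau'\Delta_pv.$$
So $v$ is a weak subsolution. On $\Theta\setminus G$, below the top of the tube, we have $v\le m\le U$. At the lateral boundary $v$ tends to $0$ and $U\ge0$. Hence (C) gives $v\le U$ in $G$, and continuity gives the inequality on the top. ∎

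## 3. Where to move the ball

**Lemma 3.** *Suppose $0\in\partial\Omega$ and $r_0\ge4M$. Let $x\in\Omega\cap B(0,1)$, and let $B(y,\rho)\subset\Omega$ with $|y|<2$ and $\rho\le1$. There is a moving ball $B_s\subset\Omega$, $s\ge0$, with $R\le1$ and $B_0=B(y,\rho)$, which equals a fixed ball $B(z,1)$ for $s\ge4M$ and satisfies*
$$1-|x-z|\ge\frac{d(x)}{4M},\qquad\int_0^{4M}\frac{ds}{R(s)}\le10M^2\log\frac{5M}{\rho}.$$

*Proof. The final ball.* By (E), take $B(z_*,1/M)$ disjoint from $\Omega$ with $|z_*|<1$. The segment from $z_*$ to $x$ meets $\partial\Omega$ at a point $\zeta$. Write $x=\zeta+\lambda\nu$ and $z_*=\zeta-\lambda_*\nu$, where $|\nu|=1$, $\lambda\ge d(x)$, $\lambda_*>0$ and $\lambda+\lambda_*<2$.

Let $B(b,r_0)$ be the ball given by (B) at $\zeta$, and put $f=r_0^2-|\cdot-b|^2$. This ball is disjoint from $B(z_*,1/M)$, so $-f(z_*)\ge2r_0/M$. Since $f(\zeta+\sigma\nu)=2\sigma\,\nu\cdot(b-\zeta)-\sigma^2$,
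$$\frac{f(x)}{\lambda}=\frac{-f(z_*)}{\lambda_*}-(\lambda+\lambda_*)\ge\frac{r_0}{M}-2\ge\frac{r_0}{2M}.$$
Thus $x\in B(b,r_0)$ and
$$\frac{d(x)}{4M}\le\frac{f(x)}{2r_0}\le r_0-|x-b|\le d(x)<1.$$
Let $z$ be the point of the segment $[b,x]$ with $|z-b|=r_0-1$. Then $B(z,1)\subset\Omega$, $1-|x-z|=r_0-|x-b|$, and $|z|<2$.

*The path.* Join $y$ to $z$ by a curve $X$ as in (U), so that $\ell<4M$. Put $X(s)=z$ for $s\ge\ell$, and
$$R(s)=\min\{\rho+s,\ d(X(s)),\ 1\}.$$
Only the integral bound needs checking. If $s\le\ell/2$, then $\rho\le d(y)\le d(X(s))+s$, so
$$\rho+s\le(1+2M)\,d(X(s)).$$
If $s\ge\ell/2$, then $|X(s)-z|\le Md(X(s))$, so
$$1\le d(z)\le 2M\,d(X(s)).$$
On $[0,4M]$ we also have $\rho+s\le5M$. Together these give $R(s)\ge(\rho+s)/(10M^2)$ on that interval. Now integrate. ∎

## 4. From one value to a linear lower bound

From now on, set $u(x,t)=0$ for $x\notin\Omega$.

**Proposition 4.** *There are $H,c>0$, depending only on $n,p,M,\alpha$, with the following property. Let $(x_0,t_0)\in\Omega\times(0,T)$ satisfy*
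$$u(x_0,t_0)>0,\qquad r:=|x_0-w|\le\frac{r_0}{4M},\qquad h:=H\,r^pu(x_0,t_0)^{2-p}<t_0.$$
*Suppose that $u$ is continuous on $\overline B(x_0,\alpha r)\times[t_0-h,t_0]$. Then*
$$u(x,t)\ge c\Big(\frac{r^2}{t-t_0}\Big)^{1/(p-2)}d(x)\qquad\text{for }x\in\Omega\cap B(w,r),\quad t_0+h\le t<T.$$

*Proof.* By translation and (1), assume $w=0$, $t_0=0$, $r=1$ and $u(x_0,0)=1$. Then $r_0\ge4M$ and $h=H$. Put
$$\beta=10M^2\gamma,\qquad\mu=e^{-2\gamma M},\qquad\varepsilon=\tfrac12\mu\varphi(0)\le\tfrac12.$$
Define $\theta\in(0,\frac14)$ by $(1-4\theta)^\beta=1-\varepsilon$, and let
$$\kappa=\frac14\Big(\frac{\alpha\eta\theta}{5M}\Big)^\beta,\qquad H=\mu^{2-p}+\kappa^{2-p}\ge1.$$

**Step 1: a weighted maximum.** Let $g(x,t)=\alpha-|x-x_0|+t/H$. The compact set $K=\{t\le0,\ g\ge0\}$ lies in $\overline B(x_0,\alpha)\times[-H,0]$. So $g^\beta u$ attains its maximum over $K$ at some point $(y,t_1)$. This maximum is at least $\alpha^\beta$, the value at $(x_0,0)$. In particular $y\in\Omega$ and $|y|<2$. Put
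$$\delta=g(y,t_1)\in(0,\alpha],\qquad\rho=\theta\delta,\qquad\Lambda=\frac{u(y,t_1)}{1-\varepsilon}\ge\Big(\frac\alpha\delta\Big)^\beta\ge1.\tag{5}$$
On $Q=\overline B(y,3\rho)\times[t_1-H\rho,t_1]$ we have $g\ge(1-4\theta)\delta$. Hence $Q\subset K$, and maximality gives $u\le\Lambda$ on $Q$.

**Step 2: $u$ is large on a ball around $y$.** We claim that $d(y)\ge\rho$. If not, (E) gives a ball $B(z_*,\rho/M)$ disjoint from $\Omega$ with $|z_*-y|<2\rho$. Move its centre straight to $y$ at unit speed, keep its radius fixed, and take $m=\Lambda$. By (3) the final height is at least $\mu\Lambda$. By (4) the trip takes time at most $\rho^p(\mu\Lambda)^{2-p}\le H\rho$. Start the clock so that the trip ends at time $t_1$. The tube then lies in $Q$.

The function $U=\Lambda-u$ is continuous and non-negative on $Q$, and equals $\Lambda$ on the initial ball. It is a solution wherever $U<\Lambda$, since there $u>0$ and so $x\in\Omega$. Lemma 2 gives
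$$\varepsilon\Lambda=U(y,t_1)\ge\mu\Lambda\varphi(0)=2\varepsilon\Lambda,$$
a contradiction.

Thus $B(y,\rho)\subset\Omega$. Since $\Lambda^{2-p}\rho^p\le H\rho$ and $u(y,t_1)\ge\Lambda/2$, (H) gives
$$u(\cdot,t_1)\ge\Lambda/4\quad\text{on }B(y,\eta\rho).$$

**Step 3: move this ball.** Fix $x\in\Omega\cap B(0,1)$. Take the moving ball of Lemma 3 starting from $B(y,\eta\rho)$, with $m=\Lambda/4$ and $\tau(0)=t_1$. By (3) and (5),
$$a(4M)\ge\frac14\Big(\frac\alpha\delta\Big)^\beta\Big(\frac{\eta\theta\delta}{5M}\Big)^\beta=\kappa.$$
Since $-H\le t_1\le0$, (4) gives $-H\le\tau(4M)\le H$.

For $s\ge4M$ we have $R=1$, so $\tau-a^{2-p}$ is constant and $\tau\to\infty$. Each $t\in[H,T)$ therefore equals $\tau(S)$ for some $S\ge4M$, and
$$a(S)^{2-p}=a(4M)^{2-p}+t-\tau(4M)\le t+2H\le3t.$$
Lemma 2 with $U=u$ now yields
$$u(x,t)\ge a(S)\,\varphi(x-z)\ge(3t)^{-1/(p-2)}\,\frac{c_0}{4M}\,d(x).$$
Undoing the scaling finishes the proof. ∎

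## 5. Proof of Theorem 1

**(a)** If $t_0\notin\mathcal D_{\mathcal N}$, there are points $x_j\in\Gamma$ with $r_j=|x_j-w|\to0$ and $u(x_j,t_0)/r_j^q\to\infty$. Their waiting times in Proposition 4 satisfy
$$h_j=H\big(u(x_j,t_0)/r_j^q\big)^{2-p}\to0.$$
The continuity hypothesis holds for large $j$, because $\overline B(x_j,\alpha r_j)\subset\Omega$. Given $t\in(t_0,T)$, apply the proposition with one sufficiently large $j$. It shows that $t\in\mathcal D$.

**(b)** If $t\in\mathcal D$, then on $\Gamma$ near $w$ the function $u(\cdot,t)$ is bounded below by a positive multiple of $|x-w|$. Since $q>1$, we get $t\notin\mathcal D_{\mathcal N}$. Let $\hat t$ be the infimum of $(0,T)\setminus\mathcal D_{\mathcal N}$, or $T$ if this set is empty. Then $(0,\hat t)\subset\mathcal D_{\mathcal N}$ by definition, and $(\hat t,T)\subset\mathcal D$ by (a).

**(c)** Now the extended function $u$ is continuous near each point $(w,t_0)$, $0<t_0<T$. So the argument for (a) applies to any sequence $x_j\to w$ in $\Omega$. Thus $t_0\notin\mathcal D_{\mathcal T}$ implies $(t_0,T)\subset\mathcal D$, and then $t_0\ge\hat t$ by (b). Hence
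$$(0,\hat t)\subset\mathcal D_{\mathcal T}\subset\mathcal D_{\mathcal N}\subset(0,\hat t\,].$$
It remains to show that $\mathcal D_{\mathcal T}$ has no largest element.

Let $t_0\in\mathcal D_{\mathcal T}$, and choose a cylinder $\overline B(w,r)\times[t_0,t_0+h]$, with $t_0+h<T$, on which $u$ is continuous. For some $L$ we have $u\le L|x-w|^q$ on its bottom and its lateral boundary. Since
$$\Delta_p|x|^q=\operatorname{div}(q^{p-1}|x|^qx)=q^{p-1}(n+q)|x|^q,$$
the function
$$V(x,t)=A\,(t_*-t)^{-1/(p-2)}|x-w|^q,\qquad A^{2-p}=(p-2)q^{p-1}(n+q),$$
is a solution for $t<t_*$. Choose $t_*\in(t_0,t_0+h)$ with $A(t_*-t_0)^{-1/(p-2)}\ge L$. As $u=0$ on $\partial\Omega$, (C) gives $u\le V$ in $(\Omega\cap B(w,r))\times(t_0,t_*)$. Therefore $[t_0,t_*)\subset\mathcal D_{\mathcal T}$. ∎

## 6. The interior ball condition alone does not suffice

Let $n\ge2$ and $\Omega=B(0,3)\setminus\{x_n=0,\ |x|\le1\}$. This domain satisfies the interior ball condition with radius $1/2$. Let $\mathcal B$ be the Barenblatt solution centred at the origin, and take $T$ so small that $\mathcal B(\cdot,t)$ is supported in $B(0,1/2)$ for $0<t<T$.

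Set $u=\mathcal B$ where $x_n>0$ and $u=0$ elsewhere. Near each point of $\Omega\times(0,T)$ this function equals either $\mathcal B$ or $0$, so it is a solution.

At $w=0$ we have $\mathcal D_{\mathcal N}=\emptyset$, because $u(x,t)\to\mathcal B(0,t)>0$ along the positive $x_n$-axis. We also have $\mathcal D=\emptyset$, because $u=0$ below the slit. So (a) and (b) both fail.
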